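\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\gx}{\mathbf{x}}
\newcommand{\gf}{\mathbf{f}}
\newcommand{\gu}{\mathbf{u}}
\newcommand{\gmu}{\boldsymbol{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ham}{Ham}

\begin{document}
\title[Minimax estimation of a determinantal process]{Minimax rates for estimating the distribution of a determinantal process}
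\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately the distribution of a determinantal process can be estimated from $n$ independent copies, for the squared Hellinger loss. Over all $\beta$-H\"older kernels on $[0,1]^d$, with no condition on the rank and no invariance, the minimax risk is of exact order $n^{-\beta/(\beta+d)}$ when $\beta<d$ and $n^{-(\beta+d)/(\beta+3d)}$ when $\beta>d$. For processes on $N$ items with at most $k$ points on average, it is $\min\{1,\sqrt{kN/n},N^2/n\}$ up to a logarithmic factor. For fixed $k$ and fixed accuracy, the number of observations needed is thus linear in $N$, although the kernel has about $N^2/2$ free entries. These rates improve on the known bounds by a power of $n$ or of $N$, and are attained by robust and adaptive estimators. The upper bounds rest on two structural facts, valid on any measure space. Every determinantal process with at most $k$ points on average is within squared Hellinger distance $13k/r$ of one of rank $r$. Moreover, square roots of determinantal densities can be built from averages of square roots of projection densities.
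\end{abstract}
\maketitle

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent copies of a determinantal point process (DPP) with an unknown kernel. We ask how large $n$ must be for their distribution to be estimated with a prescribed accuracy. The available upper bounds count the parameters of a truncated kernel. We show that this count overestimates the difficulty of the problem, and we identify the correct rates.

\subsection{Determinantal processes}
Let $(\cX,\mathcal A,\mu)$ be a $\sigma$-finite measure space such that the real Hilbert space $\H=\mathbb L_2(\mu)$ is separable. On the finite subsets of $\cX$ we use the measure $\gmu$ that gives mass one to $\varnothing$ and whose restriction to $m$-point sets is the image of $\mu^{\otimes m}/m!$, restricted to tuples with distinct entries. For $\gf=(f_1,\ldots,f_m)\in\H^m$, set
\[
\psi(\gf)(\gx)=\bigl|\det(f_i(x_j))_{i,j\le m}\bigr|\quad\text{if }\gx=\{x_1,\ldots,x_m\}\text{ has $m$ points},
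\]
and $\psi(\gf)(\gx)=0$ otherwise. An empty determinant equals one. The norm of $\psi(\gf)$ in $\mathbb L_2(\gmu)$ is the square root of the Gram determinant of $\gf$. Hadamard's inequality and multilinearity therefore give
\begin{equation}\label{eq-had}
\|\psi(\gf)\|\le\prod_i\|f_i\|,\qquad
\|\psi(\gf)-\psi(\gf')\|\le\sum_i\|f_i-f_i'\|\prod_{j\ne i}\bigl(\|f_j\|\vee\|f_j'\|\bigr).
\end{equation}
When $\gf$ is orthonormal, $\psi(\gf)^2$ is the density of a projection DPP.

A \emph{kernel} is an operator $K=\sum_jl_j\,u_j\otimes u_j$, where the $u_j$ are orthonormal and the $l_j\in[0,1]$ are summable. The distribution $P_K$ of the DPP with kernel $K$ has density
\begin{equation}\label{eq-mix}
p_K=\sum_{J\text{ finite}}\ \prod_{j\in J}l_j\prod_{j\notin J}(1-l_j)\ \psi\bigl((u_j)_{j\in J}\bigr)^2,
\end{equation}
see Hough \emph{et al.}~\cite{HKPV}. The number of points $|X|$ has mean $\tr K$ and variance at most $\tr K$. When $\|K\|<1$,
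\begin{equation}\label{eq-L}
p_K(\gx)=\frac{\det L[\gx]}{\det(\Id+L)}\quad\text{with}\quad L=K(\Id-K)^{-1},\quad L[\gx]=(L(x,y))_{x,y\in\gx},
\end{equation}
and every nonnegative trace class operator $L$ arises in this way.

We use the Hellinger distance $h(P,Q)=\|\sqrt p-\sqrt q\|/\sqrt2$, where $p$ and $q$ are the densities of $P$ and $Q$. The minimax risk over a class $\sK$ of kernels is
\[
\cR_n(\sK)=\inf_{\widehat P}\sup_{K\in\sK}\E\bigl[h^2(P_K,\widehat P)\bigr].
\]
The infimum runs over all estimators based on an $n$-sample from $P_K$, determinantal or not.

\subsection{Our approach and contributions}
Our first main result concerns a ball $\sC(\beta,R)$ of $\beta$-H\"older kernels on $[0,1]^d$. We prove that
\begin{equation}\label{eq-main1}
\cR_n(\sC(\beta,R))\asymp
\begin{cases}
n^{-\beta/(\beta+d)}&\text{if }\beta<d,\\
n^{-(\beta+d)/(\beta+3d)}&\text{if }\beta>d.
\end{cases}
\end{equation}
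The risk bounds of Baraud~\cite{B26} keep $r$ eigenvalues, and pay the sum of the remaining ones plus at least $r^2/n$. For every $D$, the H\"older ball contains a kernel with about $D$ equal eigenvalues of order $D^{-1-\beta/d}$. Over this ball, those bounds therefore give nothing better than $n^{-\beta/(\beta+2d)}$, which is polynomially slower than \eqref{eq-main1} for all $\beta$ and $d$. For Lipschitz kernels in the plane, the exponent goes from $1/5$ to $1/3$.

Our second main result concerns a ground set of $N$ items. Over the kernels with trace at most $k$, we prove that the minimax risk is
\begin{equation}\label{eq-main2}
\min\Bigl\{1,\ \sqrt{\frac{kN}{n}},\ \frac{N^2}{n}\Bigr\}
\end{equation}
up to a logarithmic factor. Up to such a factor, the sample size needed to reach Hellinger distance $\eps$ is thus $\min\{kN/\eps^4,N^2/\eps^2\}$. The bound $N^2(\log n)/n$ of \cite{B26} is informative only for $n$ larger than $N^2$, whereas \eqref{eq-main2} is small as soon as $n$ is large compared with $kN$. This matters when each observation is a small subset of a large catalogue.

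The reason for the improvement is that small eigenvalues need not be discarded. They can be \emph{sampled}. Replacing $L$ by the empirical covariance of $r$ Gaussian functions with covariance $L$ changes the operator a great deal and the process very little. This leads to \eqref{eq-main2}. To reach \eqref{eq-main1} we sample the square root of the density, with a different number of samples at each resolution. As a guide to the exponents, a frequency band of dimension $D$ that carries a trace $\tau$ then costs $\min\{\tau,\sqrt{\tau D/n},D^2/n\}$. Taking $\tau=D^{-\beta/d}$ and maximising over $D$ gives \eqref{eq-main1}.

Two logarithmic gaps remain. One is in \eqref{eq-main2}, although we close it when $k$ is fixed and $N\le n\le N^3$. The other is at $\beta=d$, where we only place the risk between $n^{-1/2}$ and $n^{-1/2}\log n$. We make no claim about computing time.

\subsection{The literature}
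Estimation of a determinantal distribution in Hellinger distance was introduced by Baraud~\cite{B13}, and developed with Bayes-like estimators in \cite{B26}. Both papers prove upper bounds by truncating the spectrum. On a finite set, Brunel \emph{et al.}~\cite{BMRU} and Urschel \emph{et al.}~\cite{UBMR} study the recovery of the kernel itself, which depends on its cycle structure. Fanuel and Bardenet~\cite{FB} propose a penalised likelihood method in the continuous nonparametric case. We know of no earlier lower bound for the Hellinger risk over the classes considered here.

Low rank kernels are widely used, see Gartrell \emph{et al.}~\cite{GPK}. The closest result to our Theorem~\ref{thm-rank} is due to Gillenwater \emph{et al.}~\cite{GKT}, who build on Magen and Zouzias~\cite{MZ}. They show that a random projection to a dimension of order $k^2\eps^{-2}\log N$ preserves a DPP conditioned to have $k$ points, up to $\eps$ in total variation. We use the same Gaussian projection, and obtain the dimension $13k\eps^{-2}$ on any space. The shape of \eqref{eq-main2} resembles the rates for matrices with a trace constraint in Koltchinskii and Xia~\cite{KX}.

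Several of our tools are classical. Expected absolute determinants go back at least to Vitale~\cite{Vit}. Our entropy bound uses Maurey's empirical method~\cite{Pis} at several scales, as in Carl, Kyrezi and Pajor~\cite{CKP} and in multilevel Monte Carlo~\cite{Gil}. Our lower bounds control mutual information through a logarithmic Sobolev inequality, as in Aras \emph{et al.}~\cite{ALPC}. They use bounds on the trace of the Fisher information in the spirit of Gill and Massar~\cite{GM}.

\subsection{Organisation of the paper and notation}
Section~\ref{s-strat} reduces upper bounds to entropy estimates. Section~\ref{s-trace} treats kernels with a bounded trace and Section~\ref{s-smooth} smooth kernels. The proofs are gathered in Section~\ref{s-proofs}.

For a matrix $A$, $\|A\|$ is the operator norm and $|A|$ the Frobenius norm. The Hamming distance is denoted by $\Ham$. The letters $c$ and $C$ stand for positive constants that may change from line to line. They are numerical unless a dependence is indicated. We assume throughout that $n\ge2$.

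\section{The estimator and its performance}\label{s-strat}
We use the $T$-Bayes estimators of Baraud~\cite{B24,B26}, through the following property only (Theorem~1 and Proposition~1 in \cite{B26}; see also Birg\'e~\cite{Bir}). Let $X_1,\ldots,X_n$ be independent, let $P^\star$ be the average of their distributions, and let $\pi$ be a prior on a countable set of kernels. A draw $\widehat K$ from the $T$-Bayes posterior satisfies
\[
\E\bigl[h^2(P^\star,P_{\widehat K})\bigr]\le C\inf_K\Bigl[h^2(P^\star,P_K)+\frac{1-\log\pi(\{K\})}{n}\Bigr].
\]

Let $\cH(\eps,\sK)$ be the logarithm of the least cardinality of an $\eps$-net of $\sK$ for the distance $h(P_K,P_{K'})$. Given classes $\sK_i$ and radii $\eps_i$, $i\ge1$, take for $\pi$ the mixture, with weights proportional to $i^{-2}$, of the uniform distributions on minimal $\eps_i$-nets. Then, for all $i$ and all $K\in\sK_i$,
\begin{equation}\label{eq-oracle}
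\E\bigl[h^2(P^\star,P_{\widehat K})\bigr]\le C\Bigl[h^2(P^\star,P_K)+\eps_i^2+\frac{1+\log i+\cH(\eps_i,\sK_i)}{n}\Bigr].
\end{equation}
The first term accounts for misspecification. It vanishes for an $n$-sample from $P_K$, and it is at most $n'/n$ when $n'$ of the observations have arbitrary distributions instead.

\section{Kernels with a bounded trace}\label{s-trace}

\subsection{Approximation by kernels of low rank}
The following result involves neither the size of $\cX$ nor the decay of the eigenvalues. It is proven in Section~\ref{pf-rank}.

\begin{thm}\label{thm-rank}
Let $K$ be a kernel with $\tr K\le k$, where $k\ge1$. For every integer $r\ge1$ there is a kernel $K'$ of rank at most $r$, with range in the closure of the range of $K$, such that
\[
h^2(P_K,P_{K'})\le\frac{13k}{r}.
\]
\end{thm}

Spectral truncation has no such property. For $K=(k/N)\,\Id$ on $N$ items, it removes most of the points unless $r$ is of order $N$.

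\subsection{The minimax risk}
For a subspace $E$ of $\H$, let $\sK_E(k)$ be the class of kernels with range in $E$ and trace at most $k$. The next two theorems are proven in Sections~\ref{pf-up} and~\ref{pf-low}.

\begin{thm}\label{thm-up}
Let $E$ have finite dimension $D$. There is a prior, depending only on $E$ and $n$, such that for all $k\ge1$ and $K\in\sK_E(k)$,
\[
\E\bigl[h^2(P^\star,P_{\widehat K})\bigr]\le C\Bigl[h^2(P^\star,P_K)+\min\Bigl\{\sqrt{\frac{kD\log n}{n}},\ \frac{D^2\log n}{n}\Bigr\}\Bigr].
\]
\end{thm}

\begin{thm}\label{thm-low}
Let $\cX=\{1,\ldots,N\}$ with the counting measure, and let $1\le k\le N$. Then
\[
\cR_n\bigl(\sK_{\R^N}(k)\bigr)\ge c\min\Bigl\{1,\ \sqrt{\frac{kN}{n}},\ \frac{N^2}{n}\Bigr\}.
\]
\end{thm}

The parametric rate thus takes over only when $n$ exceeds about $N^3/k$. For projection kernels, by contrast, counting parameters gives the right answer. The following bound, proven in Section~\ref{pf-proj}, matches Corollary~2 of \cite{B26} up to its logarithmic factor.

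\begin{prop}\label{prop-proj}
On $N$ items, the minimax risk over the orthogonal projections of rank $k\in\{1,\ldots,N-1\}$ is at least $c\min\{1,k(N-k)/n\}$.
\end{prop}

\section{Smooth kernels}\label{s-smooth}

\subsection{The square root of the density}
Formula \eqref{eq-mix} expresses the density as an average. The Hellinger distance calls for a similar formula for its square root. Let $c_m$ be the expected absolute determinant of an $m\times m$ standard Gaussian matrix, with $c_0=1$.

\begin{prop}\label{prop-root}
Let $K=\sum_{i=1}^a u_i\otimes u_i+K_0$, where $\gu=(u_1,\ldots,u_a)$ is orthonormal and $K_0$ is a kernel that vanishes on the $u_i$ and satisfies $\|K_0\|<1$. Let $g_1,g_2,\ldots$ be independent centred Gaussian elements of $\H$ with covariance $K_0(\Id-K_0)^{-1}$. Then
\[
\sqrt{p_K}=\det(\Id-K_0)^{1/2}\sum_{m\ge0}\frac1{c_m}\,\E\bigl[\psi(\gu,g_1,\ldots,g_m)\bigr].
\]
\end{prop}

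The proof is in Section~\ref{pf-root}. Each function under the expectation is a multiple of the square root of a projection density.

\subsection{Entropy and risk bounds}
Fix an orthonormal basis $(e_i)_{i\ge1}$ of $\H$. For $\alpha>0$ and $R\ge1$, let $\sT(\alpha,R)$ be the class of kernels such that
\[
\sum_{i\ge D}\langle e_i,Ke_i\rangle\le RD^{-\alpha}\quad\text{for all integers }D\ge1.
\]
The next result is the core of the paper. It is proven in Section~\ref{pf-ent}.

\begin{thm}\label{thm-ent}
For all $\eps\in(0,1]$,
\[
\cH\bigl(\eps,\sT(\alpha,R)\bigr)\le C(\alpha,R)\times
\begin{cases}
\eps^{-2/\alpha}&\text{if }\alpha<1,\\
\eps^{-2}\log^2(e/\eps)&\text{if }\alpha=1,\\
\eps^{-4/(\alpha+1)}&\text{if }\alpha>1,
\end{cases}
\]
where $C(\alpha,R)$ is bounded for $\alpha$ in compact subsets of $(0,\infty)\setminus\{1\}$. Moreover, if $E$ has dimension $D$ and $k\ge1$, then $\cH(\eps,\sK_E(k))\le C(k)D\eps^{-2}$.
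\end{thm}

By \eqref{eq-oracle} and Theorem~\ref{thm-low}, the last statement shows that for fixed $k$ the risk on $N\ge k$ items is of exact order $\sqrt{N/n}$ when $N\le n\le N^3$. For the classes $\sT(\alpha,R)$, set
\[
\varphi_n(\alpha)=
\begin{cases}
n^{-\alpha/(\alpha+1)}&\text{if }\alpha<1,\\
n^{-1/2}\log n&\text{if }\alpha=1,\\
n^{-(\alpha+1)/(\alpha+3)}&\text{if }\alpha>1.
\end{cases}
\]

\begin{cor}\label{cor-adapt}
There is a prior, depending only on the basis and on $n$, such that for all $\alpha>0$, $R\ge1$ and $K\in\sT(\alpha,R)$,
\[
\E\bigl[h^2(P^\star,P_{\widehat K})\bigr]\le Ch^2(P^\star,P_K)+C(\alpha,R)\,\varphi_n(\alpha).
\]
\end{cor}

\subsection{H\"older kernels}
Let $\cX=[0,1]^d$ with the Lebesgue measure. For $\beta,R>0$, let $\sC(\beta,R)$ be the class of kernels for which the function $(x,y)\mapsto K(x,y)$ has $\beta$-H\"older norm at most $R$ on $[0,1]^{2d}$. This norm is the sum of the supremum norms of the derivatives of order less than $\beta$, and of the $(\beta+1-\lceil\beta\rceil)$-H\"older seminorms of those of order $\lceil\beta\rceil-1$.

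\begin{thm}\label{thm-holder}
There are positive constants $c,C$, depending only on $\beta$, $R$ and $d$, such that
\[
c\max\bigl\{n^{-\beta/(\beta+d)},\ n^{-(\beta+d)/(\beta+3d)}\bigr\}\le\cR_n\bigl(\sC(\beta,R)\bigr)\le C\varphi_n(\beta/d).
\]
The two bounds are of the same order whenever $\beta\ne d$. The upper bound is attained for all $\beta$ and $R$ simultaneously by the estimator of Corollary~\ref{cor-adapt}, built on the Legendre basis.
\end{thm}

The proof, in Section~\ref{pf-holder}, also explains the change of regime. For $\beta<d$, the worst case is reached within a family of processes that are determined by their intensity. The interactions between points then add nothing to the order of the risk. For $\beta>d$, the worst case comes from the distribution of pairs of points.

\section{Proofs}\label{s-proofs}
We begin with some auxiliary facts. The first two are Proposition~5 and Lemma~2 of \cite{B26}. If $K=\sum_j\sin^2(s_j)\,u_j\otimes u_j$ and $K'=\sum_j\sin^2(t_j)\,v_j\otimes v_j$ are kernels, with $s_j,t_j\in[0,\pi/2]$, then
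\begin{equation}\label{eq-lip}
h^2(P_K,P_{K'})\le\sum_j(s_j-t_j)^2+\sum_j\|u_j-v_j\|^2.
\end{equation}
If the means of a statistic under $P$ and $Q$ differ by $\Delta$, both its variances are at most $v$, and both its second moments are at most $w$, then
\begin{equation}\label{eq-stat}
h^2(P,Q)\ge\frac{\Delta^2}{8v+2\Delta^2}\quad\text{and}\quad h^2(P,Q)\ge\frac{\Delta^2}{8w}.
\end{equation}

Next, let $\chi_\nu$ be the norm of a standard Gaussian vector in $\R^\nu$. From $\E\chi_\nu\,\E\chi_{\nu+1}=\nu$ we get $\E\chi_\nu\ge\nu/\sqrt{\nu+1}$. Since $c_m=\prod_{\nu\le m}\E\chi_\nu$, it follows that
\begin{equation}\label{eq-chi}
\E\chi_\nu\ge\sqrt\nu\Bigl(1-\frac1{2\nu}\Bigr)\quad\text{and}\quad c_m^2\ge\frac{m!}{2^m}.
\end{equation}

We use Assouad's lemma~\cite[Section~2.7]{Tsy} in the following form. Suppose that a family $(P_\sigma)_{\sigma\in\{0,1\}^q}$ satisfies $h^2(P_\sigma,P_{\sigma'})\ge\delta^2\Ham(\sigma,\sigma')$ for all pairs, and $h^2(P_\sigma,P_{\sigma'})\le1/(4n)$ for neighbours. Then the minimax risk over this family is at least $cq\delta^2$. We also need a continuous counterpart.

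\begin{lem}\label{lem-fano}
Let $\Omega\subset\R^q$ be a compact convex set of standard Gaussian measure at least $e^{-q}$. Let $(P_z)_{z\in\Omega}$ be a smooth family of distributions with common support and Fisher information $\cI(z)$. Assume that $n\tr\cI(z)\le q$ on $\Omega$, and that $h(P_z,P_{z'})\ge\delta$ whenever $|z-z'|^2\ge e^{-11}q$. Then the minimax risk over this family is at least $\delta^2/8$.
\end{lem}

\begin{proof}
Let $Z$ follow the standard Gaussian distribution $\nu$ conditioned on $\Omega$. As $\Omega$ is convex, the Bakry--\'Emery criterion~\cite{BGL} gives $\mathrm{Ent}_\nu(f)\le\frac12\int|\nabla f|^2/f\,d\nu$. Apply this to the likelihood of the sample, as a function of $z$, and integrate over the sample. The mutual information between $Z$ and the sample is then at most $\frac n2\E[\tr\cI(Z)]\le q/2$.

For any distribution $Q$, the set $\{z:h(P_z,Q)<\delta/2\}$ lies in a ball of squared radius $e^{-11}q$. This ball has Lebesgue measure at most $(2\pi e^{-10})^{q/2}$, hence $\nu$-measure at most $e^{q}e^{-5q}$. By Fano's inequality, every estimator satisfies
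\[
\P\bigl[h(P_Z,\widehat P)<\delta/2\bigr]\le\frac{q/2+\log2}{4q}\le\frac12.\qedhere
\]
\end{proof}

The next lemma bounds the Hellinger distance from below, with a constant that does not depend on the number of points.

\begin{lem}\label{lem-inv}
Let $K,K'$ be kernels on the disjoint union of two finite sets $I$ and $I'$. Assume that their diagonal entries are at most $\kappa$ and coincide on $I'$. Then
\[
h^2(P_K,P_{K'})\ge c\min\Bigl\{1,\ \kappa^{-2}\sum_{i\in I,\,j\in I'}\bigl(K_{ij}^2-K_{ij}'^2\bigr)^2\Bigr\}.
\]
\end{lem}

\begin{proof}
We first show that every DPP $X$ on a finite set and every function $T$ satisfy
\begin{equation}\label{eq-poinc}
\Var T(X)\le\E\Bigl[\sum_{i\in X}\bigl(T(X)-T(X\setminus\{i\})\bigr)^2\Bigr].
\end{equation}
For a projection kernel of rank $r$, consider the chain that deletes a uniformly chosen point $i$ and resamples $X$ given $X\setminus\{i\}$. Its spectral gap is at least $1/r$, by Theorem~1.1 of Anari \emph{et al.}~\cite{ALOV}. This means that $\Var T\le r\,\E[\Var(T\mid X\setminus\{i\})]$, which implies \eqref{eq-poinc}. Any kernel $K$ is the upper left block of the projection with diagonal blocks $K$ and $\Id-K$ and off-diagonal blocks $(K-K^2)^{1/2}$. Applying \eqref{eq-poinc} to this projection gives the general case.

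Let $\xi_i$ be the indicator of $i\in X$. The matrix $(K_{ij}^2)$ is positive semi-definite, so
\begin{equation}\label{eq-lin}
\Var\sum_if_i\xi_i=\sum_if_i^2K_{ii}-\sum_{i,j}f_if_jK_{ij}^2\le\kappa|f|^2.
\end{equation}
Take $f=\delta$ with $\delta_i=K'_{ii}-K_{ii}$. By \eqref{eq-stat}, $h^2(P_K,P_{K'})\ge c$ if $|\delta|^2>\kappa$. We may therefore assume that $|\delta|^2\le\kappa$.

Set $F_{ij}=F_{ji}=K_{ij}^2-K_{ij}'^2$ for $(i,j)\in I\times I'$, and $F_{ij}=0$ elsewhere. Let
\[
T=\sum_{i\in I,\,j\in I'}F_{ij}(\xi_i-K_{ii})(\xi_j-K_{jj}).
\]
For $j\in I'$, the variable $\xi_j-K_{jj}$ is centred under both distributions. The two means of $T$ thus differ by $|F|^2/2$.

Removing a point $i$ changes $T$ by $\sum_jF_{ij}(\xi_j-K_{jj})$. Under $P_{K'}$ and given $i\in X$, the other points form a DPP with kernel $(K'_{jl}-K'_{ji}K'_{il}/K'_{ii})_{j,l}$. By \eqref{eq-lin}, the change has conditional variance at most $\kappa\sum_jF_{ij}^2$. Its conditional mean is $\sum_jF_{ij}(\delta_j-K_{ij}'^2/K'_{ii})$. Since $K_{ij}'^2\le\kappa K'_{ii}$ and $\sum_jK_{ij}'^2\le K'_{ii}$, the square of this mean is at most $4\kappa\sum_jF_{ij}^2$. By \eqref{eq-poinc}, the variance of $T$ under $P_{K'}$ is at most $5\kappa^2|F|^2$. The same computation applies under $P_K$ with $\delta=0$, and \eqref{eq-stat} concludes the proof.
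\end{proof}

Our last tool is a multilevel form of Maurey's method. A \emph{word} is a finite sequence $w=(w_i)$ of integers. Its \emph{length} is
\[
\ell(w)=1+\sum_i\bigl[1+2\log(2+|w_i|)\bigr].
\]
Since $\sum_{z\in\mathbb Z}(2+|z|)^{-2}<1.04$, we have $\sum_we^{-\ell(w)}\le1$.

\begin{lem}\label{lem-ml}
Let $\sF$ be a subset of a Hilbert space and let $\eps>0$. For $j$ in a finite set, fix a map $\Delta_j$ from words to this space, and numbers $v_j\ge0$ and $\ell_j\ge1$. Assume that for each $F\in\sF$ there are random words $W_j$ such that the vectors $Y_j=\Delta_j(W_j)$ satisfy
\[
\E[\ell(W_j)]\le\ell_j,\qquad\E\|Y_j-\E Y_j\|^2\le v_j,\qquad\Bigl\|F-\sum_j\E Y_j\Bigr\|\le\eps.
\]
Then $\sF$ is covered by at most $e^{3\Lambda}$ balls of radius $3\eps$, where
\[
\Lambda=\sum_j\ell_j+\eps^{-2}\Bigl(\sum_j\sqrt{v_j\ell_j}\Bigr)^2.
\]
\end{lem}

\begin{proof}
Let $A=\sum_j\sqrt{v_j\ell_j}$ and $r_j=1+\lfloor A\eps^{-2}\sqrt{v_j/\ell_j}\rfloor$. Replace each $\E Y_j$ by the average of $r_j$ copies of $Y_j$, all drawn independently. The mean squared error on the sum is at most $\sum_jv_j/r_j\le\eps^2$. The expected total length of the words drawn is at most $\sum_jr_j\ell_j\le\Lambda$. By Markov's inequality, some outcome has squared error at most $3\eps^2$ and total length at most $3\Lambda$. There are at most $e^{3\Lambda}$ lists of $\sum_jr_j$ words with such a total length.
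\end{proof}

\subsection{Proof of Theorem~\ref{thm-rank}}\label{pf-rank}
By \eqref{eq-lip}, $P_{(1-\eta)K}$ tends to $P_K$ as $\eta\to0$. It is thus enough to treat the case $\|K\|<1$ with the constant $12$. Let $s=\lceil\tr K\rceil\le2k$. If $r<4s$, the kernel $K'=0$ will do, so we assume that $r\ge4s$.

Let $L=K(\Id-K)^{-1}$ and let $g_1,\ldots,g_r$ be independent centred Gaussian elements of $\H$ with covariance $L$. Set
\[
L'=\frac1{r-s}\sum_{i=1}^rg_i\otimes g_i,\qquad\gamma_m=\prod_{i=0}^{m-1}\frac{(r-i)_+}{r-s},\qquad q(\gx)=\frac{\det L'[\gx]}{\gamma_s\det(\Id+L)}.
\]
If $\gx$ has $m\le r$ points, $(r-s)L'[\gx]$ is a Wishart matrix with scale $L[\gx]$. By Bartlett's decomposition, $q(\gx)$ has the distribution of
\[
p_K(\gx)\,\frac{\gamma_m}{\gamma_s}\prod_{i=0}^{m-1}\frac{\chi_{r-i}^2}{r-i},
\]
with independent factors. If $m>r$, then $q(\gx)=0$. The sequence $(\gamma_m)$ is maximal at $m=s$, so $\E\int q\,d\gmu\le1$.

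For $m\le r/2$, the inequality $\prod_i(1-x_i)\ge1-\sum_ix_i$ gives
\[
\frac{\gamma_m}{\gamma_s}\ge1-\frac{(m-s)^2}{r-s}\ge1-\frac{2(m-s)^2}{r}.
\]
Together with \eqref{eq-chi}, this yields
\[
\E\sqrt{q(\gx)}\ge\sqrt{p_K(\gx)}\Bigl(1-\frac{2(m-s)^2+2m}{r}\Bigr).
\]
The right-hand side is nonpositive when $m>r/2$, so the inequality holds for all $m$. Under $P_K$ we have $\E(|X|-s)^2\le k+1$ and $\E|X|\le k$. Hence $\E\int\sqrt{p_Kq}\,d\gmu\ge1-6k/r$, and some outcome satisfies $\|\sqrt{p_K}-\sqrt q\|^2\le12k/r$.

By \eqref{eq-L}, $q$ is proportional to $p_{K'}$ with $K'=L'(\Id+L')^{-1}$. This kernel has the required rank and range. Let $\rho=1-h^2(P_K,P_{K'})$. The squared distance from $\sqrt{p_K}$ to the line spanned by $\sqrt{p_{K'}}$ is $1-\rho^2\ge1-\rho$, so $h^2(P_K,P_{K'})\le12k/r$.

\subsection{Proof of Theorem~\ref{thm-up}}\label{pf-up}
For $r\le D$, let $\sK_r$ be the class of kernels with range in $E$ and rank at most $r$. The parameters $(s_j,u_j)_{j\le r}$ of \eqref{eq-lip} lie in a Euclidean ball of radius $2\sqrt r$ and dimension $r(D+1)$. Hence $\cH(n^{-1/2},\sK_r)\le CrD\log(nr)$.

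We use \eqref{eq-oracle} with these classes and $\eps_r=n^{-1/2}$. By Theorem~\ref{thm-rank} and the triangle inequality, the risk is at most
\[
C\Bigl[h^2(P^\star,P_K)+\frac kr\,\mathbf 1_{r<D}+\frac{rD\log(nr)}{n}\Bigr]\quad\text{for every }r\le D.
\]
We may assume that the minimum in the statement is less than one. Then $r^\star=\sqrt{kn/(D\log n)}$ is at least one, and $r=\min\{D,\lceil r^\star\rceil\}$ is at most $Cn$. This choice of $r$ gives the result.

\subsection{Proof of Theorem~\ref{thm-low}}\label{pf-low}
For $N=1$, apply Assouad's lemma to $K\in\{0,1/(4n)\}$. Let now $N\ge2$. Let $m$ be the largest power of two such that $2m\le N$, and $k_0$ the largest power of two not exceeding $k\wedge m$. Then $m>N/4$ and $k_0>k/4$. Fix a power of two $r\in[k_0,m]$ and $t\in(0,1/4]$.

\emph{The family.} We use two disjoint groups $I'$ and $I$ of $m$ items each. The other items are never selected. Let
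\[
\Omega=\Bigl\{Z\in\R^{m\times r}:\ \max_{i,l}|Z_{il}|\le2,\ \|Z\|\le C_0\sqrt m\Bigr\},\qquad q=mr.
\]
Conditionally on the first constraint, a standard Gaussian matrix has independent, centred and bounded entries. For a suitable numerical $C_0$, it then meets the second constraint with probability at least $1/2$, see \cite[Section~4.4]{Ver}. The Gaussian measure of $\Omega$ is thus at least $0.95^q/2\ge e^{-q}$.

Let $U$ be the following $2m\times k_0$ matrix. Its rows in $I'$ consist of $m/k_0$ copies of $\Id_{k_0}$. Its rows in $I$ consist of $m/k_0$ copies of an orthogonal Hadamard matrix, whose entries are $\pm k_0^{-1/2}$. Let $W$ be the $2m\times r$ matrix whose rows in $I'$ consist of $m/r$ copies of $\Id_r$, and whose rows in $I$ are those of $tZ/\sqrt r$. Set
\[
K_Z=\kappa\bigl(\Id+UU^\top+WW^\top\bigr)\quad\text{with}\quad\kappa=c_0k_0/m.
\]
The diagonal entries of $K_Z$ are at most $3\kappa$, and those in $I'$ do not depend on $Z$. Besides, $\|K_Z\|\le c_0(4+C_0^2)$. We choose $c_0\le1/80$ so small that $\kappa\,\Id\le K_Z\le\Id/2$. Then $\tr K_Z\le6m\kappa\le k$.

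\emph{Separation.} For $i\in I$ and $j\in I'$,
\[
(K_Z)_{ij}=\kappa\bigl(\pm k_0^{-1/2}+tr^{-1/2}Z_{i,l(j)}\bigr),
\]
where the sign does not depend on $Z$ and $l(j)$ takes each of its $r$ values $m/r$ times. The second term is at most half the first in absolute value. Hence $|(K_Z+K_{Z'})_{ij}|\ge\kappa k_0^{-1/2}$, and
\[
\kappa^{-2}\sum_{i\in I,\,j\in I'}\bigl((K_Z)_{ij}^2-(K_{Z'})_{ij}^2\bigr)^2\ge\frac{\kappa^2t^2m}{k_0r^2}\,|Z-Z'|^2=c_0^2\,\frac{k_0t^2}{r}\,\frac{|Z-Z'|^2}{q}.
\]
By Lemma~\ref{lem-inv}, the separation condition of Lemma~\ref{lem-fano} holds with $\delta^2=ck_0t^2/r$.

\emph{Information.} Write $K=K_Z$, and let $\Pi$ be the coordinate projection on the complement of $X$. Then $p_K(X)=|\det(K-\Pi)|$, so the score in a direction $\dot K$ is $\tr(M\dot K)$ with $M=(K-\Pi)^{-1}$. The score for $Z_{il}$ is therefore $2\kappa tr^{-1/2}(MW)_{il}$. As $\kappa WW^\top\le K$,
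\[
\tr\cI(Z)\le\frac{4\kappa t^2}{r}\,\E[\tr(MKM)].
\]
Let $y$ be the $i$-th column of $M$, and write $y''=\Pi y$ and $y'=y-y''$. The vector $(K-\Pi)y$ is the $i$-th basis vector. Its inner product with $y'-y''$ gives
\[
\langle y',Ky'\rangle+\langle y'',(\Id-K)y''\rangle=|y_i|.
\]
The left-hand side is at least $\kappa|y'|^2+|y''|^2/2$. Hence $|y_i|\le1/\kappa$ if $i\in X$, and $|y_i|\le2$ otherwise. Since $K\le\Id-K$, we also have $\langle y,Ky\rangle\le2|y_i|$. Summing over $i$ gives
\[
\E[\tr(MKM)]\le2\bigl(\E|X|/\kappa+4m\bigr)\le20m,
\]
so that $\tr\cI(Z)\le k_0t^2/r$.

\emph{Conclusion.} Lemma~\ref{lem-fano} applies with $t^2=\min\{1/16,\ mr^2/(nk_0)\}$. It shows that the minimax risk is at least $c\min\{k_0/r,\ mr/n\}$. It remains to take for $r$ the power of two in $[k_0,m]$ closest to $\sqrt{nk_0/m}$.

\subsection{Proof of Proposition~\ref{prop-proj}}\label{pf-proj}
Let $q=k(N-k)$ and $\delta^2=\min\{1/(8n),1/q\}$. For $\sigma\in\{0,1\}^{(N-k)\times k}$, let $\mathbf b_\sigma$ be the list of the columns of the matrix obtained by stacking $\Id_k$ above $\delta\sigma$. The projection DPP $P_\sigma$ on their span has density $\psi(\mathbf b_\sigma)^2/\|\psi(\mathbf b_\sigma)\|^2$. By \eqref{eq-had}, $1\le\|\psi(\mathbf b_\sigma)\|^2\le e$.

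The set obtained from $\{1,\ldots,k\}$ by replacing $j$ with $k+i$ has probability zero if $\sigma_{ij}=0$, and at least $\delta^2/e$ otherwise. Hence $h^2(P_\sigma,P_{\sigma'})\ge\delta^2\Ham(\sigma,\sigma')/(2e)$. For neighbours, \eqref{eq-had} gives $\|\psi(\mathbf b_\sigma)-\psi(\mathbf b_{\sigma'})\|\le\delta\sqrt e$. Normalisation is $1$-Lipschitz outside the unit ball, so $h^2(P_\sigma,P_{\sigma'})\le e\delta^2/2\le1/(4n)$. Assouad's lemma concludes the proof.

\subsection{Proof of Proposition~\ref{prop-root}}\label{pf-root}
Write $K_0=\sum_jl_j\,v_j\otimes v_j$ and $b_j=\sqrt{l_j/(1-l_j)}\,v_j$. Fix $\gx$ with $a+m$ points. By \eqref{eq-mix},
\[
p_K(\gx)=\det(\Id-K_0)\sum_{|J|=m}\psi\bigl(\gu,(b_j)_{j\in J}\bigr)(\gx)^2.
\]
Choose an orthogonal transformation of $\R^{\gx}$ that maps the vectors $(u_i(x))_{x\in\gx}$ into the span of the first $a$ coordinates. Let $A$ be the resulting $a\times a$ block. Let $B$ be the matrix whose $j$-th column consists of the last $m$ coordinates of the image of $(b_j(x))_{x\in\gx}$. By the Cauchy--Binet formula, the sum above equals $\det(A)^2\det(BB^\top)$.

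On the other hand, $\psi(\gu,g_1,\ldots,g_m)(\gx)$ is $|\det A|$ times the absolute determinant of $m$ independent centred Gaussian vectors with covariance $BB^\top$. Its expectation is $c_m|\det A|\det(BB^\top)^{1/2}$. The other terms of the series vanish at $\gx$, and both sides vanish on sets with fewer than $a$ points.

\subsection{Proof of Theorem~\ref{thm-ent}}\label{pf-ent}
Let $K\in\sT(\alpha,R)$. In this proof, constants depend on $\alpha$ and $R$. We call a random element $f$ of $\H$ \emph{regular} if
\[
\E\sum_{i\ge D}\langle e_i,f\rangle^2\le2RD^{-\alpha}\quad\text{for all }D\ge1.
\]

\emph{Step 1: reduction to an expectation.} Fewer than $2R$ eigenvalues of $K$ exceed $1/2$. Let $K_0$ be the part of $K$ that corresponds to the other eigenvalues, and let $L=K_0(\Id-K_0)^{-1}\le2K$. By \eqref{eq-mix}, $P_K$ is a mixture of at most $4^R$ distributions of the type considered in Proposition~\ref{prop-root}. In each of them, $\gu$ consists of $a\le2R$ eigenvectors with $u_i\otimes u_i\le2K$.

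Let $M$ be independent of the $g_i$, with $\P[M=m]=2^{-m-1}$ for $m\ge0$. Set
\[
\gf=(\gu,g_1,\ldots,g_M),\qquad\Phi(\gf)=2^{M+1}c_M^{-1}\psi(\gf),\qquad F=\E[\Phi(\gf)].
\]
Given $M$, the entries of $\gf$ are independent and regular. Let $\sF\subset\mathbb L_2(\gmu)$ be the set of the functions $F$ obtained in this way as $K$ and $\gu$ vary. Proposition~\ref{prop-root} shows that $\|F\|=\det(\Id-K_0)^{-1/2}\le e^R$ and that
\[
\sqrt{p_K}=\Bigl(\sum_{i\le4^R}t_i^2F_i^2\Bigr)^{1/2}\quad\text{for some }t_i\in[0,1]\text{ and }F_i\in\sF.
\]
The distance between two expressions of this form is at most $\sum_i\|t_iF_i-t_i'F_i'\|$. We round the $t_i$ to multiples of $\eps$, and move the centres of the balls into the class at the cost of doubling their radius. If $\sF$ is covered by $e^{\Lambda}$ balls of radius $C\eps$, we get
\[
\cH\bigl(C\eps,\sT(\alpha,R)\bigr)\le C\bigl[\Lambda+\log(e/\eps)\bigr].
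\]
It is therefore enough to cover $\sF$.

\emph{Step 2: a moment bound.} Let $\gf'$ and $\gf''$ be random lists of $a+M$ elements of $\H$. Assume that, given $M$, the pairs $(f_i',f_i'')$ are independent, that $\E\|f_i'\|^2$ and $\E\|f_i''\|^2$ are at most $2R$, and that $\E\|f_i'-f_i''\|^2\le v$. By \eqref{eq-had} and \eqref{eq-chi},
\begin{equation}\label{eq-mom}
\E\|\Phi(\gf')-\Phi(\gf'')\|^2\le v\sum_{m\ge0}\frac{2^{2m+1}}{m!}(a+m)^2(4R)^{a+m-1}\le Cv.
\end{equation}
In the same way, $\E\|\Phi(\gf')\|^2\le C$.

\emph{Step 3: quantisation.} For $j\ge0$, let $Q_jf$ be obtained from $f$ by rounding its first $2^j$ coordinates towards zero to multiples of $2^{-j(1+\alpha)/2}$, and deleting the others. On lists, $Q_j$ acts entry by entry. If $f$ is regular, then so is $Q_jf$, and
\begin{equation}\label{eq-quant}
\E\|f-Q_jf\|^2\le C2^{-j\alpha}.
\end{equation}
The function $Q_jf$ is described by a word of $2^j$ integers. For $l\le j$, those of index $i\in(2^{l-1},2^l]$ have mean square at most $C2^{(j-l)(1+\alpha)}$ on average. By Jensen's inequality, the expected length of this word is at most
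\begin{equation}\label{eq-len}
C\sum_{l=0}^j2^l(1+j-l)\le C2^j.
\end{equation}

\emph{Step 4: a coarse kernel.} Fix $j_0\ge0$ and let $D_0=2^{j_0}$. Write $g_i=V\zeta_i$, where the $\zeta_i$ are independent standard Gaussian sequences and $V$ is an infinite matrix with $VV^\top=L$ in the basis $(e_i)$. After an orthogonal change of the columns, we may assume that the first $D_0$ rows of $V$ vanish outside the first $D_0$ columns.

Let $V^0$ be obtained by rounding this $D_0\times D_0$ block towards zero to multiples of $D_0^{-1-\alpha/2}$, and deleting all the other entries. Then $|V-V^0|^2\le CD_0^{-\alpha}$. Set
\[
\gf^0=(Q_{j_0}\gu,\ V^0\zeta_1,\ldots,V^0\zeta_M).
\]
The entries of $\gf^0$ are regular, and $\E\|f_i-f_i^0\|^2\le C2^{-j_0\alpha}$.

For $l\le j_0$, the integers describing the rows of $V^0$ with index in $(2^{l-1},2^l]$ have average square at most $C2^{(j_0-l)(1+\alpha)}$. As in \eqref{eq-len}, the triple $(a,Q_{j_0}\gu,V^0)$ is described by a deterministic word of length at most $C4^{j_0}$. This word determines the distribution of $\gf^0$, hence the function $F^0=\E[\Phi(Q_{j_0}\gf^0)]$.

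\emph{Step 5: multilevel sampling.} Let $j_1$ be the least integer such that $2^{-j_1\alpha}\le\eps^2$, and assume that $j_0\le j_1$. Set
\[
Y_{j_0}=\Phi(Q_{j_0}\gf)-\Phi(Q_{j_0}\gf^0),\qquad Y_j=\Phi(Q_j\gf)-\Phi(Q_{j-1}\gf)\quad\text{for }j_0<j\le j_1.
\]
The sum $F^0+\sum_j\E Y_j$ telescopes to $\E[\Phi(Q_{j_1}\gf)]$. By \eqref{eq-mom} and \eqref{eq-quant}, it lies within $C\eps$ of $F$, and $\E\|Y_j\|^2\le C2^{-j\alpha}$.

Each $Y_j$ is a fixed function of the word that lists $a$, $M$ and two quantised lists. By \eqref{eq-len}, this word has expected length at most $C2^j$. We apply Lemma~\ref{lem-ml}, treating $F^0$ as an additional term with zero variance. It follows that $\sF$ is covered by $e^{\Lambda}$ balls of radius $C\eps$, with
\[
\Lambda\le C\Bigl[4^{j_0}+2^{j_1}+\eps^{-2}\Bigl(\sum_{j=j_0}^{j_1}2^{j(1-\alpha)/2}\Bigr)^2\Bigr]\quad\text{and}\quad2^{j_1}\le2\eps^{-2/\alpha}.
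\]

For $\alpha\le1$ we take $j_0=0$. This gives $\Lambda\le C\eps^{-2/\alpha}$ if $\alpha<1$, and $\Lambda\le C\eps^{-2}\log^2(e/\eps)$ if $\alpha=1$. For $\alpha>1$ we take for $j_0$ the largest integer such that $2^{j_0(1+\alpha)}\le\eps^{-2}$. Then $j_0\le j_1$, and each of the three terms is at most $C\eps^{-4/(1+\alpha)}$. All the constants are locally bounded in $\alpha\ne1$.

\emph{Step 6: the class $\sK_E(k)$.} Steps 1 and 2 apply with $R=k$, regularity being replaced by the conditions $f\in E$ and $\E\|f\|^2\le2k$. Let $Q_j$ now round the $D$ coordinates in an orthonormal basis of $E$ towards zero to multiples of $2^{-j}/\sqrt D$. The squared error is at most $4^{-j}$ and the expected length at most $CD(1+j)$. Take $Y_0=\Phi(Q_0\gf)$, and $Y_j=\Phi(Q_j\gf)-\Phi(Q_{j-1}\gf)$ for $1\le j\le\lceil\log_2(1/\eps)\rceil$. Lemma~\ref{lem-ml} applies with $v_j=C4^{-j}$ and $\ell_j=CD(1+j)$. It gives $\Lambda\le C(k)D\eps^{-2}$.

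\subsection{Proof of Corollary~\ref{cor-adapt}}
We use \eqref{eq-oracle} with the classes $\sT(\alpha',R')$, where $\alpha'=i/\lceil\log n\rceil$ and $i,R'$ are positive integers, and with the radii $\varphi_n(\alpha')^{1/2}$. We enumerate these classes so that the index of $(i,R')$ is at most $(i+R')^2$.

Given $(\alpha,R)$, take $R'=\lceil R\rceil$ and the largest $\alpha'\le\alpha$ on the grid. We may assume that $n$ is large in terms of $\alpha$. Then $\alpha'=1$ if $\alpha=1$, and otherwise $\alpha'$ stays in a compact neighbourhood of $\alpha$ that avoids $0$ and $1$. In both cases $\sT(\alpha,R)\subset\sT(\alpha',R')$ and $\varphi_n(\alpha')\le e\,\varphi_n(\alpha)$. By Theorem~\ref{thm-ent}, the entropy is at most $C(\alpha,R)\,n\varphi_n(\alpha)$. The logarithm of the index is of smaller order.

\subsection{Proof of Theorem~\ref{thm-holder}}\label{pf-holder}
In this proof, constants depend on $\beta$, $R$ and $d$.

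\emph{The upper bound.} Order the tensor Legendre polynomials by their largest coordinate degree. Let $\Pi_m$ be the orthogonal projection on the polynomials of coordinate degree at most $m$. There are linear operators $J_m$ with values in this space, uniformly bounded for the supremum norm, such that
\[
\|f-J_mf\|_\infty\le C(m+1)^{-\beta}\|f\|_{C^\beta}.
\]
By Jackson's theorem, tensor products of de la Vall\'ee Poussin means of the Chebyshev expansion have these properties~\cite{DL}. For $K\in\sC(\beta,R)$, Mercer's theorem gives
\begin{align*}
\tr\bigl[(\Id-\Pi_m)K\bigr]&\le\sum_jl_j\|u_j-J_mu_j\|^2\\
&=\int\bigl[(\Id-J_m)^{\otimes2}K\bigr](x,x)\,dx\le C(m+1)^{-\beta}.
\end{align*}
Since also $\tr K\le R$, we have $\sC(\beta,R)\subset\sT(\beta/d,C)$, and Corollary~\ref{cor-adapt} applies.

\emph{Test kernels.} Let $\phi$ be a smooth function with compact support in $(0,1)^d$ and $\|\phi\|=1$, which is odd under $x_1\mapsto1-x_1$. Divide $[0,1]^d$ into $D=m^d$ equal cubes. Let $\phi_1,\ldots,\phi_D$ be the rescaled copies of $\phi$ in these cubes, normalised in $\H$. They are orthonormal, and orthogonal to the constants. For a symmetric $D\times D$ matrix $A$, write
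\[
A(x,y)=\sum_{u,v}A_{uv}\phi_u(x)\phi_v(y).
\]
The terms have disjoint supports, so this function has H\"older norm at most $C\|A\|m^{d+\beta}$. We set $\lambda=c_1m^{-d-\beta}$, with $c_1\le1/4$ so small that the H\"older norm is at most $R/2$ whenever $\|A\|\le2\lambda$. Note that $\lambda D\le1$.

\emph{The first lower bound.} For $\sigma\in\{0,1\}^D$, take the kernel associated with the matrix $\lambda\,\mathrm{diag}(\sigma)$. Independently in each cube $u$, the process has one point with probability $\lambda\sigma_u$, drawn with density $\phi_u^2$, and no point otherwise. Hence
\[
h^2(P_\sigma,P_{\sigma'})=1-(1-\lambda)^{\Ham(\sigma,\sigma')/2}\ge\frac\lambda4\Ham(\sigma,\sigma'),
\]
and $h^2(P_\sigma,P_{\sigma'})\le\lambda$ for neighbours. With $m=\lceil n^{1/(\beta+d)}\rceil$ we have $\lambda\le1/(4n)$. Assouad's lemma gives the bound $c\lambda D\ge cn^{-\beta/(\beta+d)}$.

\emph{The second lower bound.} Let $m\ge2$ and $q=D(D-1)/2$. For $z\in\R^q$, let $B$ be the symmetric matrix with zero diagonal and with entries $z_{uv}/(C_0\sqrt D)$ for $u<v$. Let $\Omega=\{z:\|B\|\le1/2\}$. For a suitable numerical $C_0\ge2$, this set has Gaussian measure at least $1/2$, see \cite[Section~4.4]{Ver}. With $b=1\wedge(R/2)$, let $P_z$ be given by \eqref{eq-L} and
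\[
L(x,y)=b+G(x,y),\qquad G=\lambda(\Id+B).
\]
Its kernel is $b/(1+b)+A(x,y)$ with $A=G(\Id+G)^{-1}$, which belongs to $\sC(\beta,R)$.

We first bound the information. Let $S=(\phi_u(x))_{x\in\gx,\,u\le D}$. We have
\[
L[\gx]=b\,\mathbf 1\mathbf 1^\top+SGS^\top\ge\frac\lambda2SS^\top,
\]
and the invertibility of $L[\gx]$ does not depend on $z$. The gradient of $\log\det L[\gx]$ with respect to the symmetric matrix $B$ is $\Gamma=\lambda S^\top L[\gx]^{-1}S$, and it satisfies $0\le\Gamma\le2\,\Id$. Scores are centred, so $\E\Gamma$ is the gradient of $\log\det(\Id+L)$. That is, $\E\Gamma=\lambda(\Id+G)^{-1}\le\lambda\,\Id$. Consequently,
\[
\tr\cI(z)\le\frac{2}{C_0^2D}\,\E|\Gamma|^2\le\frac4{C_0^2D}\tr\E\Gamma\le\lambda.
\]
Since $q\ge D^2/4$, the condition $n\tr\cI(z)\le q$ holds as soon as $m^{\beta+3d}\ge n$.

We now separate the distributions. Let $N_z=\det(\Id+L)\in[1,C]$. On sets of two points, the density $p_z$ of $P_z$ satisfies
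\[
N_z\,p_z(\{x,y\})=b\bigl[G(x,x)+G(y,y)-2G(x,y)\bigr]+G(x,x)G(y,y)-G(x,y)^2,
\]
which is at most $C\lambda D$. For a symmetric matrix $F$ with zero diagonal, let $T(\gx)=F(x,y)$ if $\gx=\{x,y\}$ has two points, and $T(\gx)=0$ otherwise. This statistic vanishes when $x$ and $y$ lie in the same cube. When they do not, it is odd under the reflection of $x$ within its cube, while every term above is even except $-2bG(x,y)$. Therefore
\[
\E_z[T]=-\frac{b\lambda}{N_z}\tr(FB)\quad\text{and}\quad\E_z[T^2]\le C\lambda D|F|^2.
\]
Let $B'$ correspond to $z'\in\Omega$ and take $F=B/N_z-B'/N_{z'}$. By \eqref{eq-stat},
\[
h^2(P_z,P_{z'})\ge c\lambda|F|^2/D.
\]
As $\tr B=0$ and $\|B\|\le1/2$, we have $|\log(N_z/N_0)|\le\lambda^2D\le1/D$. If $|z-z'|^2\ge e^{-11}q$, it follows that
\[
N_z|F|\ge|B-B'|-\Bigl|\frac{N_z}{N_{z'}}-1\Bigr|\,|B'|\ge c\sqrt D-\frac C{\sqrt D}.
\]
Hence $h^2(P_z,P_{z'})\ge c\lambda$, provided that $m$ is at least some constant $m_0\ge2$. Lemma~\ref{lem-fano}, applied with $m=m_0\vee\lceil n^{1/(\beta+3d)}\rceil$, gives the bound $c\lambda\ge cn^{-(\beta+d)/(\beta+3d)}$. This completes the proof.

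\end{document}
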